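\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathcal P}
\newcommand{\tp}{\widetilde p}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nd}{N_{\mathrm{dir}}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Optimal tree estimates for random graphs\\ with an arbitrary degree sequence}
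\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a graphic sequence on $n$ vertices with sum $M$. We compare the uniformly random graph with degrees $D$ with the maximum entropy model, which has independent edges and expected degrees $D$. We prove that the two matrices of edge probabilities are at $\ell^1$ distance $O(n)$, and that Mehrdad's weighted discrepancy for trees on $k$ vertices is $O_k(n/M)$. No hypothesis on $D$ is needed, and the order is optimal; the conjectured bound was $O_k(\sqrt{n\log n/M})$. We also determine the number of graphs with degrees $D$ up to a factor $e^{O(n)}$, which settles two counting conjectures of Mehrdad. Unconditional bounds follow for bipartite graphs and for graphs with an almost given degree sequence.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $D=(d_1,\dots,d_n)$ be \emph{graphic}, meaning that the set $\GG^D$ of simple graphs on $[n]$ with these degrees is non-empty. Put $M=\sum_id_i$, and let $\cG_g(D)$ be a uniformly random element of $\GG^D$. How well can $\cG_g(D)$ be approximated by a graph with independent edges when nothing is assumed about $D$?

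\emph{Dense graphs.} For tame degree sequences, Barvinok and Hartigan \cite{BH} and Chatterjee, Diaconis and Sly \cite{CDS} showed that the right approximation is the maximum entropy model. Barvinok \cite{Bar} treated bipartite graphs.

\emph{Sparse and nearly regular graphs.} Enumeration formulas and estimates for individual edge probabilities are known when the largest degrees are not too large \cite{McK,GO}, and when the degrees are nearly equal \cite{LW}. The estimates below are summed over all edges or trees, so they do not replace such pointwise results.

\emph{Arbitrary degrees.} Mehrdad \cite{M14} measured the distance between the two models by a weighted sum $L_{\mathbf g}(k,D)$ over embedded trees. He conjectured that $L_{\mathbf g}\le c_k\sqrt{n\log n/M}$ under mild conditions, proved this in the dense and the bipartite cases, and reduced it in general to a conjectured lower bound on $|\GG^D|$. His main theorem treats graphs whose degrees are only approximately $D$, under further hypotheses. Recently \cite{M26a} he proved the lower bound with a loss of $\exp(Cn\log n\log(2+M/n))$. By \cite[Proposition 2.15]{M14} this gives
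\[
L_{\mathbf g}\le c_k\sqrt{n\log n\,\log(2+M/n)/M},
\]
the best general bound that we know of. See \cite{M26b} for related results in the cut norm.

\emph{Results and method.} We prove that $L_{\mathbf g}\le Ck^k\,n/M$ for every $D$, and that the order $n/M$ cannot be improved. The change of measure used in \cite{M14} loses a square root, even with an exact count of $\GG^D$. We use counting only to show that quadratic errors have total size $O(n)$. Switchings then show that the difference of the two edge probability matrices is an electrical flow, up to an error $O(n)$. The underlying network is essentially one-dimensional, and this lets us bound the flow in $\ell^1$.

\emph{Plan.} Section~\ref{sec:main} states the results. In Section~\ref{sec:proofs} we first count graphs, then reduce trees to edges, and then prove the edge estimate. The examples that show sharpness are in the appendix.

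\section{Main results}\label{sec:main}

The letters $c,C$ denote positive absolute constants and $c_k$ depends only on $k$. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. For a matrix, $\|x\|_1=\sum_{i,j}|x_{ij}|$.

\subsection{Maximum entropy and the number of graphs}
Let $\PP^D$ be the polytope of symmetric matrices with entries in $[0,1]$, zero diagonal and row sums $D$. With $H(t)=-t\log t-(1-t)\log(1-t)$, put
\[
H_1(x)=\sum_{i<j}H(x_{ij}),\qquad V_i(x)=\sum_jx_{ij}(1-x_{ij}),\qquad
\Psi(x)=H_1(x)-\frac12\sum_i\log\big(1+V_i(x)\big).
\]
Let $\tp=\tp(D)$ be the unique maximizer of $H_1$ on $\PP^D$; it may have entries $0$ or $1$. Let $p\in\PP^D$ be given by $p_{ij}=\Pb(ij\in\cG_g(D))$. Finally, let $\Nd(D)$ count the $0$-$1$ matrices with zero diagonal whose row sums and column sums are both $D$.

\begin{theorem}\label{thm:count}
For every graphic sequence $D$,
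\[
\big|\log|\GG^D|-\Psi(\tp)\big|\le Cn,\qquad |\GG^D|\ge e^{-Cn}\sqrt{\Nd(D)},\qquad H_1(\tp)-H_1(p)\le Cn .
\]
\end{theorem}

Since $V_i\le d_i$, the first estimate gives $|\GG^D|\ge e^{H_1(\tp)-Cn}(1+M/n)^{-n/2}$, which proves \cite[Conjecture 2.13]{M14}. The second proves the main conjecture of \cite{M26a}, where a loss of $\exp(Cn\log(2+M/n))$ was allowed.

\subsection{Ordered trees}
We use the notation of \cite{M14}. Whenever trees are discussed, all $d_i$ are assumed positive. For a tree $T$ on $[k]$ and an injection $s:[k]\to[n]$, put
\[
\psi(s,T)=\prod_{u\in V(T)}d_{s(u)}^{\,\deg_T(u)-1},\qquad \tp(s,T)=\prod_{uv\in E(T)}\tp_{s(u)s(v)} .
\]
For a random graph $X$ on $[n]$, let $p_X(s,T)=\Pb(s(T)\subseteq X)$ and
\begin{equation}\label{eq:L}
L_X(k,D)=\frac1M\sum_{(s,T)}\frac{|p_X(s,T)-\tp(s,T)|}{\psi(s,T)} .
\end{equation}
The sum runs over all injections and all $k^{k-2}$ trees on $[k]$.

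\subsection{Graphs with a given degree sequence}
Write $L_{\mathbf g}$ for $L_X$ with $X=\cG_g(D)$. The following is our main result.

\begin{theorem}\label{thm:main}
For every graphic sequence $D$,
\begin{equation}\label{eq:edges}
\|p-\tp\|_1\le Cn .
\end{equation}
If all $d_i$ are positive, then for every $k\ge2$
\begin{equation}\label{eq:trees}
L_{\mathbf g}(k,D)\le Ck^k\,\frac nM .
\end{equation}
\end{theorem}

This proves \cite[Conjecture 2.14]{M14} in a stronger form. In particular $L_{\mathbf g}\to0$ whenever the average degree tends to infinity, however slowly.

\begin{proposition}\label{prop:sharp}
If $k\ge3$, $n\ge2k$ and $D$ is $d$-regular with $1\le d\le(n-1)/2$, then $L_{\mathbf g}(k,D)\ge2^{-k}n/M$. For every $n$ divisible by $6$ there is a $D$ with $\|p-\tp\|_1\ge cn$.
\end{proposition}

\subsection{Graphs with an almost given degree sequence}
For $0<a<1$, let $\GG^D_a$ be the set of graphs whose degrees satisfy $|\bar d_i-d_i|\le d_i^a$ for all $i$. Write $L_{\mathbf a}(a,k,D)$ for \eqref{eq:L} with $X$ uniform on $\GG^D_a$.

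\begin{theorem}\label{thm:almost}
For every graphic $D$ with positive entries, every $0<a<1$ and every $k\ge2$,
\[
L_{\mathbf a}(a,k,D)\le c_k\Big(\frac nM\Big)^{(1-a)/2}\sqrt{\log\frac{2n^2}M}.
\]
For fixed $\frac12<a<1$ and large $n$, there is a $D$ with $M\asymp n^2$ and $L_{\mathbf a}(a,2,D)\ge c\,(n/M)^{(1-a)/2}$.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.8]{M14}, $D$ is strict graphic of type $(\varepsilon,\nu)$, and $\frac12<a<\frac12+\frac\nu4<\frac58$. The bound stated there is at least of order $(n/M)^{1/4}n^{a-1/2}$, which \cite[Remark 2.12]{M14} suggests is the true order. For fixed $a>\frac12$, our bound is $O\big((n/M)^{1/4}n^{(a-1/2)/2}\big)$. It is also smaller than the refinement recorded after the proof of that theorem.
\end{remark}

\subsection{Bipartite graphs with given degrees}
Let $D=(D_1,D_2)$ be the positive degrees of a bipartite graph with $n$ vertices and $M/2$ edges. Define $L_{\mathbf b}$ by \eqref{eq:L}, where $X$ is uniform among the bipartite graphs with these parts and degrees, and $\tp$ maximizes $H_1$ among the matrices in $\PP^D$ that vanish inside both parts.

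\begin{theorem}\label{thm:bip}
For all such degrees and all $k\ge2$, $L_{\mathbf b}(k,D_1,D_2)\le Ck^k\,n/M$.
\end{theorem}

\subsection{Open questions}
\begin{question}
We show that Theorem~\ref{thm:almost} is sharp only when $M\asymp n^2$. Is the logarithm needed for smaller $M$?
\end{question}
\begin{question}
Does Theorem~\ref{thm:main} have an unconditional analogue for subgraphs with cycles?
\end{question}

\section{Proofs}\label{sec:proofs}

\subsection{The maximum entropy point}
Let $\KL(x\|y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$. For $\lambda\in\R^n$ put
\begin{equation}\label{eq:y}
y_{ij}=\frac{e^{\lambda_i+\lambda_j}}{1+e^{\lambda_i+\lambda_j}},\qquad
\Phi(\lambda)=\sum_{i<j}\log(1+e^{\lambda_i+\lambda_j})-\sum_id_i\lambda_i .
\end{equation}
A direct computation gives
\begin{equation}\label{eq:dual}
\sum_{i<j}\KL(x_{ij}\|y_{ij})=\Phi(\lambda)-H_1(x)\qquad(x\in\PP^D).
\end{equation}
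The number $\Phi(\lambda)$ is the maximum of $H_1(x)+\sum_i\lambda_i(\sum_jx_{ij}-d_i)$ over the cube, so $\inf\Phi=H_1(\tp)$ by the minimax theorem. By \eqref{eq:dual}, $y_{ij}\to\tp_{ij}$ for $i\ne j$ along a minimizing sequence. Lower semicontinuity of $\KL$ then gives
\begin{equation}\label{eq:KLp}
\sum_{i<j}\KL(p_{ij}\|\tp_{ij})\le H_1(\tp)-H_1(p).
\end{equation}
We need two elementary inequalities. With $v=y(1-y)$,
\begin{equation}\label{eq:elem}
v\le4x(1-x)+2\KL(x\|y),\qquad \KL(y+vu\|y)\gtrsim v\,|u|\log(1+|u|).
\end{equation}
Both follow from $\KL(x\|y)\ge x\log\frac xy-x+y$. For the first, assume $x\le\frac12$ by symmetry and note that this lower bound is at least $(\sqrt x-\sqrt y)^2$. For the second, assume $y\le\frac12$ and use $(1+t)\log(1+t)-t\gtrsim|t|\log(1+|t|)$ with $t=(1-y)u$.

\subsection{Proof of Theorem~\ref{thm:count}}

\begin{lemma}[anticoncentration]\label{lem:anti}
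Let $\xi_e$ be independent $0$-$1$ variables indexed by the edges of a simple graph on $[n]$. Let $S_i=\sum_{e\ni i}\pm\xi_e$, with arbitrary fixed signs, and $V_i=\sum_{e\ni i}\Var\xi_e$. Then each value of $(S_1,\dots,S_n)$ has probability at most $C^n\prod_i(1+V_i)^{-1/2}$.
\end{lemma}
\begin{proof}
A single signed sum with variance $V$ has characteristic function bounded by $e^{-V(1-\cos\theta)}$, so its atoms are at most $C(1+V)^{-1/2}$. Order the vertices and expose their edges in turn. This bounds the probability by $C^n\prod_i(1+V_i')^{-1/2}$, where $V'_i$ counts only the edges to later vertices.

Now order the vertices by independent uniform labels. Given the label $1-\tau$ of $i$, the variable $V_i'$ has mean $\tau V_i$ and variance at most $\tau V_i/4$. By Chebyshev's inequality,
\[
\E[\log(1+V_i')\mid\tau]\ge\log(1+\tau V_i)-C\ge\log(1+V_i)+\log\tau-C .
\]
Since $\E\log\tau=-1$, some order gives the claim.
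\end{proof}

We use the following inequality of Anari and Oveis Gharan \cite[Theorem 1.1]{AOG}; its use below is the Bethe bound of \cite{SV}. If $f=\sum f_Sz^S$ and $g=\sum g_Sz^S$ are multilinear real stable polynomials with non-negative coefficients, and $x$ is a vector with entries in $[0,1]$, then
\begin{equation}\label{eq:AOG}
\sum_Sf_Sg_S\ge e^{-\sum_eH(x_e)}\,\inf_{z>0}\frac{f(z)}{z^x}\,\inf_{z>0}\frac{g(z)}{z^x}.
\end{equation}

\begin{lemma}\label{lem:dir}
For every $x\in\PP^D$, $\log\Nd(D)\ge2\Psi(x)-Cn$.
\end{lemma}
\begin{proof}
Let $e_d$ be the elementary symmetric polynomial. Take variables $z_{ij}$, $i\ne j$, and the real stable polynomials $f=\prod_ie_{d_i}((z_{ij})_j)$ and $g=\prod_je_{d_j}((z_{ij})_i)$. The left side of \eqref{eq:AOG} is then $\Nd(D)$. So it suffices to show that, for each $i$ and each positive vector $(z_j)_{j\ne i}$,
\[
\frac{e_{d_i}(z)}{\prod_jz_j^{x_{ij}}}\gtrsim\frac{\exp\sum_jH(x_{ij})}{\sqrt{1+V_i(x)}} .
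\]
This is trivial if $d_i\in\{0,n-1\}$. Otherwise rescale $z$ so that the numbers $x'_j=z_j/(1+z_j)$ sum to $d_i$. Let $S$ be a sum of independent Bernoulli variables with these means, and put $K=\sum_j\KL(x_{ij}\|x'_j)$. The left side equals $\Pb(S=d_i)\exp(K+\sum_jH(x_{ij}))$. An integer mean of a Bernoulli sum is a mode \cite{Dar}, so Chebyshev's inequality gives $\Pb(S=d_i)\gtrsim(1+\Var S)^{-1/2}$. Finally $\Var S\le4V_i(x)+2K$ by \eqref{eq:elem}, and $e^K\ge\sqrt{1+2K}$.
\end{proof}

The comparison of pairs of graphs with digraphs, and the switch in Step~2 below, come from \cite{M26a}. Step~1 and the count of preimages in Step~2 reduce the loss to $C^n$. Call a $\pm1$ signing of the edges of a graph \emph{balanced} if the signs sum to zero at every vertex.

\begin{lemma}\label{lem:pairs}
$|\GG^D|^2\ge c^n\Nd(D)$.
\end{lemma}
\begin{proof}
Let $Z$ range over the symmetric $\{0,1,2\}$-matrices with zero diagonal and row sums $2D$. The entries equal to $1$ form a graph $J=J(Z)$ with even degrees. Its number of edges $|J|$ is even, because $M$ is. Put
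\[
\omega(Z)=2^{|J|}\prod_i(1+\deg_Ji)^{-1/2}.
\]
Adding a matrix to its transpose shows that $\Nd(D)$ is the sum over $Z$ of the number of Eulerian orientations of $J$. Hence $\Nd(D)\le C^n\sum_Z\omega(Z)$ by Lemma~\ref{lem:anti}. Adding two adjacency matrices shows that $|\GG^D|^2$ is the sum over $Z$ of the number of balanced signings of $J$. Call $Z$ \emph{even} if every component of $J$ has an even number of edges.

\emph{Step 1: if $Z$ is even, then $J$ has at least $c^n\omega(Z)$ balanced signings.} By linear algebra over $\mathbb F_2$, at least $2^{|J|-n}$ orientations of $J$ have all out-degrees even. Given one, split each vertex into a tail copy and a head copy. This gives a bipartite graph with even degrees, to which we apply the pairing count of \cite{Sch}. Each of the $\prod_w(\deg w-1)!!$ ways to pair the edges at all its vertices $w$ produces closed trails of even length, which can be signed alternately. Each balanced signing arises from $\prod_w(\deg w/2)!$ pairings. So the split graph has at least
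\[
\prod_w2^{-\deg w/2}\binom{\deg w}{\deg w/2}\ge c^n2^{|J|}\prod_i(1+\deg_Ji)^{-1}
\]
balanced signings. Thus there are at least $c^n\omega(Z)^2$ pairs consisting of a balanced signing of $J$ and an orientation for which the signs of the outgoing edges sum to zero at every vertex. By Lemma~\ref{lem:anti}, each signing belongs to at most $C^n\omega(Z)$ such pairs.

\emph{Step 2: $\sum_Z\omega(Z)\le C^n\sum_{Z\text{ even}}\omega(Z)$.} Pair up the components of $J$ that have an odd number of edges. The two components of a pair contain odd cycles $(i_t)$ and $(j_t)$, indexed periodically. The sequence $Z_{i_tj_t}\in\{0,2\}$ has an odd period, so two consecutive terms agree. This gives edges $ii'$ and $jj'$ in the two components with $Z_{ij}=Z_{i'j'}=z$. Reset $Z_{ij}=Z_{i'j'}=1$ and $Z_{ii'}=Z_{jj'}=z$.

The row sums and $\omega$ are unchanged. The deleted edges lay on cycles, so the two components merge into one. Doing this for every pair produces an even $Z$. A component of the result with $r$ vertices is either unchanged or is restored by naming $i,i',j,j'$. So the number of preimages is at most $\prod(1+r^4)\le C^n$.
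\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Jensen's inequality, the graph with independent edges of probabilities $p_{ij}$ lies in $\GG^D$ with probability at least $|\GG^D|e^{-H_1(p)}$. Lemmas~\ref{lem:anti}--\ref{lem:pairs} therefore give
\[
\Psi(\tp)-Cn\le\log|\GG^D|\le\Psi(p)+Cn .
\]
Put $K=H_1(\tp)-H_1(p)\ge0$ and $K_i=\sum_j\KL(p_{ij}\|\tp_{ij})$. Then $\sum_iK_i\le2K$ by \eqref{eq:KLp}, and $V_i(\tp)\le4V_i(p)+2K_i$ by \eqref{eq:elem}. Hence
\[
\Psi(p)-\Psi(\tp)\le-K+\frac12\sum_i\log(4+2K_i)\le n\log2-\frac K2 .
\]
This proves the first and third assertions. The second is Lemma~\ref{lem:pairs}.
\end{proof}

\subsection{Influences and weighted tree sums}
By a \emph{constrained graph} we mean a graph on $[n]$, with adjacency matrix $X$, that is uniform among the graphs with given degrees and given values of $X$ on some set of pairs. Conditioning on further entries gives another constrained graph.

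The next proof splits a symmetric difference into alternating trails, as in the analysis of switch chains \cite{KTV,CDG}. Related influence bounds are derived from stable polynomials in \cite{AASV}.

\begin{lemma}[bounded influence]\label{lem:infl}
Let $X$ be a constrained graph and let $\mathcal A$ be an event that prescribes $X$ on $r$ pairs. Fix vertices $i,z$, and for each $j$ let $g_j$ be a function of $(X_{ij},X_{zj})$ with values in $[0,1]$. Then
\[
\sum_j|\Cov(\one_{\mathcal A},g_j)|\le8r\,\Pb(\mathcal A).
\]
\end{lemma}
\begin{proof}
Let $X'$ be an independent copy of $X$, and put $Z=X+X'$ and $\sigma=X-X'$. Given $Z$, the signing $\sigma$ is uniform among the balanced signings of $J=J(Z)$. We claim that for every edge $e\in J$ and every vertex $w$,
\begin{equation}\label{eq:four}
\sum_{f\ni w}\big|\E[\sigma_e\sigma_f\mid Z]\big|\le4 .
\end{equation}
At each vertex other than $w$, match the positive edges with the negative edges uniformly at random. The number of choices does not depend on $\sigma$. So, given the resulting pairings of edges, $\sigma$ is uniform among the balanced signings that give paired edges opposite signs.

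The pairings split $J$ into closed trails avoiding $w$ and trails with both end edges at $w$. Each trail has two alternating signings. The only remaining constraint is that exactly half of the $m$ trails of odd length have positive end edges. Hence the end signs of two distinct odd trails have correlation $-1/(m-1)$, and every other trail is signed independently of the rest. Given the pairings, the sum in \eqref{eq:four} is thus $0$ if $e$ lies on a trail avoiding $w$, is $2$ if $e$ lies on an even trail at $w$, and is $4$ otherwise. Averaging proves \eqref{eq:four}.

Given $Z$, the difference $g_j(X)-g_j(X')$ is an odd function of at most two signs. It is therefore a linear combination of $\sigma_{ij}$ and $\sigma_{zj}$ with coefficients in $[-1,1]$. Since $\Cov(X_e,g_j)=\frac12\E[\sigma_e(g_j(X)-g_j(X'))]$, we get
\[
\sum_j|\Cov(X_e,g_j)|\le4\,\Pb(e\in J)=8\Var X_e .
\]
So conditioning on the value of $X_e$ moves the vector $(\E g_j)_j$ by at most $8$ in $\ell^1$. Condition on the $r$ pairs one at a time.
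\end{proof}

The following lemma combines this with the leaf removal argument of \cite{M14}.

\begin{lemma}[from edges to trees]\label{lem:trees}
Let $x\in\PP^D$, and let $X$ be a constrained graph with degrees $\bar d_i\le Kd_i$, where $K\ge1$. Put $x(s,T)=\prod_{uv\in E(T)}x_{s(u)s(v)}$. For every tree $T$ on $k$ vertices,
\[
\Lambda(T):=\sum_s\frac{|p_X(s,T)-x(s,T)|}{\psi(s,T)}\le kK^k\big(\|\E X-x\|_1+8kn\big).
\]
\end{lemma}
\begin{proof}
For a single vertex, $\psi=1/d_{s(u)}$ and $\Lambda=0$. Otherwise remove a leaf attached to $u$, leaving a tree $T'$. Let $s'$ be the restriction of $s$, let $i=s(u)$, and let $j$ be the image of the leaf. Then $\psi(s,T)=d_i\psi(s',T')$, and $|p_X(s,T)-x(s,T)|$ is at most
\[
|\Cov(\one_{s'(T')\subseteq X},X_{ij})|+p_X(s',T')\,|\E X_{ij}-x_{ij}|+x_{ij}\,|p_X(s',T')-x(s',T')| .
\]
Sum over $j$ and $s'$, using Lemma~\ref{lem:infl}:
\[
\Lambda(T)\le\Lambda(T')+\sum_i\Big(8k+\sum_j|\E X_{ij}-x_{ij}|\Big)\sum_{s':\,s'(u)=i}\frac{p_X(s',T')}{d_i\,\psi(s',T')} .
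\]
The last sum is at most $K^{k-2}$. Indeed, we can remove leaves other than $u$ one at a time, and in any realization of $X$ a leaf attached to $i'$ has at most $Kd_{i'}$ images. Induction completes the proof.
\end{proof}

\subsection{Comparing two rows}
We now turn to \eqref{eq:edges}. Let $X$ be the adjacency matrix of $\cG_g(D)$. Fix $\lambda$ in \eqref{eq:y} such that
\begin{equation}\label{eq:choice}
\Phi(\lambda)\le H_1(\tp)+1\qquad\text{and}\qquad\sum_{i\ne j}|y_{ij}-\tp_{ij}|\le1 .
\end{equation}
Regard rows and columns as two disjoint copies of $[n]$; from now on a \emph{pair} consists of a row and a column. Place row $i$ at the \emph{position} $\alpha_i=\lambda_i$ and column $j$ at $\beta_j=-\lambda_j$. For all $i,j$, including $i=j$, put $v_{ij}=y_{ij}(1-y_{ij})$. Then
\begin{equation}\label{eq:v}
\tfrac14e^{-|\alpha_i-\beta_j|}\le v_{ij}\le e^{-|\alpha_i-\beta_j|}.
\end{equation}
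Put $u_{ij}=(p_{ij}-y_{ij})/v_{ij}$ for $i\ne j$, and $u_{ii}=0$. Let $\nu(u)=\min\{u^2,|u|\}$. Theorem~\ref{thm:count}, \eqref{eq:dual} and \eqref{eq:elem} give
\begin{equation}\label{eq:apriori}
\sum_{i,j}v_{ij}\,\nu(u_{ij})\lesssim\sum_{i,j}v_{ij}|u_{ij}|\log(1+|u_{ij}|)\lesssim n .
\end{equation}
The next lemma says that any two rows of $u$ differ by nearly a constant. For rows $i,z$ and a column $j$, put $\mu_{izj}=\exp(-\dist(\beta_j,[\alpha_i,\alpha_z]))$, where $[\alpha_i,\alpha_z]$ is the segment joining the two points. Note that $v_{ij}\le\mu_{izj}\le1$.

\begin{lemma}\label{lem:rows}
There are numbers $\gamma_{iz}\in[-1,1]$ and $\epsilon_{izj},\kappa_{izj}\ge0$, with $\sum_j\epsilon_{izj}\lesssim1$ and $\sum_i\kappa_{izj}\lesssim1$, such that
\[
\cE_{izj}:=\frac{\epsilon_{izj}}{\mu_{izj}}+\frac{\mu_{izj}\,\kappa_{izj}}{v_{ij}}
\]
satisfies, for all $i,z,j$,
\begin{align}
|u_{ij}-u_{zj}-\gamma_{iz}|&\lesssim\cE_{izj}+\nu(u_{ij})+\nu(u_{zj}),\label{eq:rowa}\\
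\min\{1,u_{ij}^2\}&\lesssim\cE_{izj}+\gamma_{iz}^2+\nu(u_{zj}).\label{eq:rowb}
\end{align}
\end{lemma}
\begin{proof}
Let $\kappa_{izj}=|\Cov(X_{ij},X_{zj})|/v_{zj}$ if $|u_{zj}|\le1$, and $\kappa_{izj}=0$ otherwise. When $|u_{zj}|\le1$ we have $\min\{p_{zj},1-p_{zj}\}\le4v_{zj}$, so $\sum_i\kappa_{izj}\le32$ by Lemma~\ref{lem:infl}. If $i=z$, take $\gamma_{iz}=\epsilon_{izj}=0$. If $i\ne z$ and $j\in\{i,z\}$, take $\epsilon_{izj}=1$. In these cases both inequalities are trivial.

Fix $i\ne z$ and let $j,l$ range outside $\{i,z\}$. Put $Y_j=X_{ij}(1-X_{zj})$ and $Y_j'=X_{zj}(1-X_{ij})$, and let $S=\sum_j\E Y_j$ and $S'=\sum_j\E Y'_j$. Switching the edges $ij,zl$ to $zj,il$ shows that $\E[Y_jY'_l]=\E[Y'_jY_l]$. Summing over $l$ and using Lemma~\ref{lem:infl},
\[
\sum_j|S'\,\E Y_j-S\,\E Y'_j|\le2\sum_{j,l}|\Cov(Y_j,Y'_l)|\le32\min\{S,S'\}.
\]
Let $\eta_j=y_{ij}(1-y_{zj})$ and $\eta'_j=y_{zj}(1-y_{ij})$. Their maximum $m_j$ satisfies $m_j\asymp\mu_{izj}$, and their minimum is $v_{ij}v_{zj}/m_j$. Their ratio does not depend on $j$, so $\eta_j=\theta m_j$ and $\eta_j'=\theta'm_j$ with $\max\{\theta,\theta'\}=1$. Divide the last display by $\max\{\theta S',\theta'S\}$, which is at least $\min\{S,S'\}$. We obtain $b,b'\ge0$ with $\max\{b,b'\}=1$ such that the numbers
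\[
\epsilon_{izj}:=m_j\,\big|b\,\E Y_j/\eta_j-b'\,\E Y'_j/\eta'_j\big|
\]
have sum at most $32$. (If $S=S'=0$, take $b=b'=1$.) Let $\gamma_{iz}$ be $\log(b'/b)$ truncated to $[-1,1]$.

We have $\E Y_j=\eta_jU-\Cov(X_{ij},X_{zj})$ and $\E Y'_j=\eta'_jU'-\Cov(X_{ij},X_{zj})$, where
\[
U=\big(1+(1-y_{ij})u_{ij}\big)(1-y_{zj}u_{zj}),\qquad U'=(1-y_{ij}u_{ij})\big(1+(1-y_{zj})u_{zj}\big).
\]
Both claims are trivial if $|u_{zj}|>\frac1{10}$, so assume $|u_{zj}|\le\frac1{10}$. Then $|bU-b'U'|\lesssim\cE_{izj}$.

For \eqref{eq:rowa} we may also assume $|u_{ij}|\le\frac1{10}$. Then $U,U'\in[0.81,1.21]$, so
\[
|\log(U/U')-\gamma_{iz}|\lesssim\min\{1,|\log(bU/b'U')|\}\lesssim|bU-b'U'| .
\]
It remains to note that $\log(U/U')=u_{ij}-u_{zj}+O(u_{ij}^2+u_{zj}^2)$.

For \eqref{eq:rowb} we may assume $|\gamma_{iz}|<1$, so that $b,b'\ge1/e$. As a function of $u_{ij}$, the expression $bU-b'U'$ is affine, with slope at least $0.9/e$ and with value $O(|\gamma_{iz}|+|u_{zj}|)$ at zero. Hence $|u_{ij}|\lesssim\cE_{izj}+|\gamma_{iz}|+|u_{zj}|$, which implies \eqref{eq:rowb}.
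\end{proof}

\subsection{Windows}
We cut the line into intervals on whose scale the weights $v_{ij}$ decay exponentially. In this subsection and the next two, $k$ indexes these intervals. For $t\in\R$ put
\[
\rho_i(t)=e^{-|\alpha_i-t|},\qquad\chi_j(t)=e^{-|\beta_j-t|},\qquad A(t)=\sum_i\rho_i(t),\qquad B(t)=\sum_j\chi_j(t).
\]
Let $P_t(i)=\rho_i(t)/A(t)$ and $Q_t(j)=\chi_j(t)/B(t)$; these are distributions on the rows and on the columns. By \eqref{eq:v},
\begin{equation}\label{eq:rank}
\rho_i(t)\chi_j(t)\le4v_{ij}\ \text{ for all }t,\qquad v_{ij}\le\rho_i(t)\chi_j(t)\ \text{ if }t\in[\alpha_i,\beta_j].
\end{equation}

The functions $\log A$ and $\log B$ are $1$-Lipschitz, so $t\pm\log A(t)$ and $t\pm\log B(t)$ are continuous and non-decreasing. We construct two partitions. The \emph{row partition} uses the first two of these functions, and the \emph{full partition} uses all four.

Fix $t_0$ below all positions and $t_+$ above them. Given $t_k<t_+$, let $t_{k+1}$ be the first point of $(t_k,t_+]$ at which each function used has increased by at least $1$ since $t_k$, or $t_+$ if there is none. The process ends with some $t_m=t_+$. The \emph{windows} are $W_k=[t_k,t_{k+1})$. Put $k(t)=k$ on $W_k$ and $k(t_m)=m$, and let $\ell(s,t)=|k(s)-k(t)|$.

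We say that $W_k$ has \emph{row type} if there is a distribution $\Pi_k$ on the rows $z$ with $\ell(\alpha_z,t_k)\le5$ such that
\begin{equation}\label{eq:type}
\Pi_k(z)\lesssim P_t(z)\quad(t_k\le t\le t_{k+1}),\qquad \Pi_k(z)\sum_{i:\,\alpha_i\in W_k}v_{ij}\lesssim v_{zj}\quad(\text{all }j).
\end{equation}
\emph{Column type} is defined by exchanging rows and columns.

\begin{lemma}\label{lem:win}
For either partition and $s,t\in[t_0,t_m]$ the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $|s-t|\ge\ell(s,t)-2$.
\item $P_t\{i:\ell(\alpha_i,t)\ge r\}\le2e^{2-r}$. For the full partition the same holds for $Q_t$.
\item Every window of the row partition has row type. Every window of the full partition has row type or column type.
\end{enumerate}
In particular $P_t\{i:\ell(\alpha_i,t)\le4\}\ge0.9$, and hence $m\lesssim n$.
\end{lemma}
\begin{proof}
Each function used increases by at least $\ell(s,t)-2$ between $s$ and $t$. Averaging the first two gives (a).

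For (b), let $t'$ be the position of the nearest row to the right of $t$ with $\ell(t',t)\ge r$. For $\alpha_i\ge t'$,
\[
P_t(i)/P_{t'}(i)=\exp\big((t-\log A(t))-(t'-\log A(t'))\big)\le e^{2-r}.
\]
Rows to the left are treated with $t+\log A(t)$, and columns in the same way.

For (c), some function used increases by at most $1$ on $W_k$. By symmetry assume that it involves $A$. Put $t^*=t_{k+1}$ if it is $t-\log A(t)$, and $t^*=t_k$ if it is $t+\log A(t)$. In both cases $A(t)e^{|t-t^*|}\le eA(t^*)$ on $[t_k,t_{k+1}]$. Therefore, on this interval,
\[
P_{t^*}(z)\le eP_t(z),\qquad A(t)\chi_j(t)\le eA(t^*)\chi_j(t^*).
\]
Let $\Pi_k$ be $P_{t^*}$ conditioned on $\ell(\alpha_z,t^*)\le4$. The first part of \eqref{eq:type} follows. For the second, let $t$ be the point of $[t_k,t_{k+1}]$ nearest to $\beta_j$. Then $\sum_{\alpha_i\in W_k}v_{ij}\le A(t)\chi_j(t)$ by \eqref{eq:rank}, so the left side is $\lesssim\rho_z(t^*)\chi_j(t^*)\le4v_{zj}$.
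\end{proof}

From now on $\ell_{ij}=\ell(\alpha_i,\beta_j)$ always refers to the full partition. We shall compare a pair $ij$ with a path $il,\,zl,\,zj$ through its midpoint. For the full partition, let $P_k^*$ and $Q^*_k$ be $P_{t_k}$ and $Q_{t_k}$ conditioned on $\ell(\cdot,t_k)\le4$. If $\ell_{ij}\ge1$, call $k=\lceil(k(\alpha_i)+k(\beta_j))/2\rceil$ the \emph{midpoint} of $ij$, and put
\[
\Omega(i,j,z,l)=e^{\ell_{ij}/4}\,v_{ij}\,P_k^*(z)\,Q_k^*(l).
\]

\begin{lemma}[midpoints]\label{lem:mid}
For every non-negative matrix $\phi$, summing over all $i,j,z,l$ with $\ell_{ij}\ge1$,
\[
\sum\Omega\cdot(\phi_{il}+\phi_{zj}+\phi_{zl})\lesssim\sum_{i,j}v_{ij}\phi_{ij},\qquad\sum\Omega\cdot(\cE_{izj}+\cE_{izl})\lesssim n .
\]
\end{lemma}
\begin{proof}
Fix $k$ and write $r_i=\ell(\alpha_i,t_k)$ and $r'_j=\ell(\beta_j,t_k)$. A pair with midpoint $k$ has $t_k\in[\alpha_i,\beta_j]$, $\ell_{ij}=r_i+r'_j$ and $|r_i-r'_j|\le1$. By \eqref{eq:rank} and Lemma~\ref{lem:win}(b), the sum over such pairs with a given row $i$ satisfies
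\begin{equation}\label{eq:sumj}
\sum_je^{\ell_{ij}/4}v_{ij}\lesssim e^{-r_i/2}\rho_i(t_k)B(t_k),\qquad\text{so}\qquad
\sum_j\Omega\lesssim e^{-r_i/2}\,v_{il}\,P^*_k(z)\,\one_{r'_l\le4}.
\end{equation}
Summing over $z$ and $k$, the total weight of $\phi_{il}$ is $O(v_{il})$. The term $\phi_{zj}$ is symmetric. For fixed $k$, the weight of $\phi_{zl}$ is $\lesssim A(t_k)B(t_k)P^*_k(z)Q^*_k(l)\lesssim v_{zl}$, and at most nine values of $k$ contribute. This proves the first bound.

By \eqref{eq:sumj} and $v_{il}\le\mu_{izl}\le1$, the contribution of $\cE_{izl}$ for fixed $k$ is
\[
\lesssim\sum_zP^*_k(z)\sum_{i,\,l:\,r'_l\le4}e^{-r_i/2}(\epsilon_{izl}+\kappa_{izl})\lesssim\sum_ie^{-r_i/2}+\#\{l:r'_l\le4\}.
\]
For $\cE_{izj}$, let $\xi$ be the median of $\alpha_i,\alpha_z,\beta_j$. It lies between $t_k$ and $\alpha_z$, so $\ell(\xi,t_k)\le4$. By Lemma~\ref{lem:win}(a),
\[
\mu_{izj}=e^{-|\beta_j-\xi|}\lesssim e^{-r'_j},\qquad v_{ij}/\mu_{izj}\le e^{-|\alpha_i-\xi|}\lesssim e^{-r_i}.
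\]
The contribution for fixed $k$ is therefore
\[
\lesssim\sum_zP^*_k(z)\sum_{i,j}\big(e^{-r_i/2}\epsilon_{izj}+e^{-r'_j/2}\kappa_{izj}\big)\lesssim\sum_ie^{-r_i/2}+\sum_je^{-r'_j/2}.
\]
After summation over $k$, each row and each column contributes $O(1)$.
\end{proof}

\subsection{An approximate potential}

\begin{proposition}\label{prop:pot}
There are real numbers $h_i$ and $h'_j$ such that $\delta_{ij}=u_{ij}-(h_i-h'_j)$ satisfies
\[
\sum_{i,j}(1+\ell_{ij})\,v_{ij}\,|\delta_{ij}|\lesssim n .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the sum without $\ell_{ij}$.} In this step we use the row partition. Choose independent rows $z_k$ with distributions $\Pi_k$. Put $g_0=0$ and $g_k=g_{k-1}-\gamma_{z_{k-1}z_k}$, and define
\[
h_i=g_k+\gamma_{iz_k}\quad(\alpha_i\in W_k),\qquad h'_j=g_k-u_{z_kj}\quad(\beta_j\in W_k).
\]
Write $\Delta(i,z,j)=|u_{ij}-u_{zj}-\gamma_{iz}|$. If $\alpha_i\in W_k$ and $\beta_j\in W_{k'}$, telescoping $u_{z_rj}-g_r$ gives
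\[
|\delta_{ij}|\le\Delta(i,z_k,j)+\sum_{\min\{k,k'\}<r\le\max\{k,k'\}}\Delta(z_{r-1},z_r,j).
\]
Every $t_r$ in this sum lies in $[\alpha_i,\beta_j]$. By \eqref{eq:rank}, therefore,
\[
\E\sum_{i,j}v_{ij}|\delta_{ij}|\le\sum_k\sum_{i,z,j}w_k(i,j)\,\Pi_k(z)\,\Delta(i,z,j),
\]
where $w_k(i,j)=v_{ij}\one_{\alpha_i\in W_k}+\Pi_{k-1}(i)A(t_k)\chi_j(t_k)$ and $\Pi_{-1}=0$. By \eqref{eq:rank} and \eqref{eq:type},
\[
w_k(i,j)\lesssim v_{ij},\qquad\Pi_k(z)\sum_iw_k(i,j)\lesssim v_{zj}.
\]
Only rows $i,z$ within $\ell$-distance $6$ of $t_k$ occur, so each row occurs for $O(1)$ values of $k$.

Now insert \eqref{eq:rowa}. The two terms with $\nu$ contribute $O(n)$ by \eqref{eq:apriori}. Since $v_{ij}\le\mu_{izj}$, the term with $\epsilon$ contributes $O(1)$ for each $(k,i)$ that occurs. By Lemma~\ref{lem:win}(a) we have $\mu_{izj}\lesssim e^{-\ell(\beta_j,t_k)}$, so the term with $\kappa$ contributes $\lesssim\sum_{k,j}e^{-\ell(\beta_j,t_k)}\lesssim n$. We may thus fix the rows $z_k$ so that
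\begin{equation}\label{eq:unweighted}
\sum_{i,j}v_{ij}\phi_{ij}\lesssim n,\qquad\text{where }\phi_{ij}=|\delta_{ij}|+\nu(u_{ij}).
\end{equation}

\emph{Step 2: the weight $\ell_{ij}$.} For rows $i,z$ and columns $j,l$, put
\[
S=\cE_{izj}+\cE_{izl}+\phi_{il}+\phi_{zj}+\phi_{zl}.
\]
The alternating sums of $\delta$ and of $u$ over $ij,zj,zl,il$ are equal. So \eqref{eq:rowa}, applied at $j$ and at $l$, gives $|\delta_{ij}|\lesssim S+\nu(u_{ij})$. Applied at $l$, it also gives $|\gamma_{iz}|\le|u_{il}|+|u_{zl}|+CS$. As $|\gamma_{iz}|\le1$, it follows that $\gamma_{iz}^2\lesssim S$, and then $\min\{1,u_{ij}^2\}\lesssim S$ by \eqref{eq:rowb}.

Considering the cases $|u|\le e^{\ell/8}$ and $|u|>e^{\ell/8}$ shows that
\[
\ell\,\nu(u)\lesssim e^{\ell/4}\min\{1,u^2\}+|u|\log(1+|u|).
\]
Hence $\ell_{ij}|\delta_{ij}|\lesssim e^{\ell_{ij}/4}S+|u_{ij}|\log(1+|u_{ij}|)$. Multiply by $v_{ij}P_k^*(z)Q_k^*(l)$, where $k$ is the midpoint of $ij$, and sum. The result is $O(n)$ by Lemma~\ref{lem:mid}, \eqref{eq:unweighted} and \eqref{eq:apriori}.
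\end{proof}

\subsection{An \texorpdfstring{$\ell^1$}{l1} bound for potential flows}
We view a matrix $f$ as a flow that sends $f_{ij}$ from row $i$ to column $j$. Rows and columns are both called vertices, and we use the full partition.

\begin{proposition}\label{prop:flow}
Let $f_{ij}=v_{ij}(h_i-h'_j)$ for real numbers $h_i,h'_j$. If $f+\zeta$ has zero row sums and zero column sums, then
\[
\|f\|_1\lesssim\sum_{i,j}(1+\ell_{ij})\,|\zeta_{ij}| .
\]
\end{proposition}
\begin{proof}
Let $R\ge6$ be an integer, to be chosen at the end; implied constants do not depend on it. Group the windows into consecutive \emph{blocks} $I_0,I_1,\dots$ of $R$ windows each, the last possibly shorter. Put $I_q=\emptyset$ for all other integers $q$. Call a pair \emph{long} if $\ell_{ij}\ge R$, and \emph{short} otherwise. The ends of a short pair lie in equal or adjacent blocks. Put
\[
Z_q=\sum_{ij:\ [\alpha_i,\beta_j]\cap I_q\ne\emptyset}\big(|\zeta_{ij}|+|f_{ij}|\one_{ij\text{ long}}\big).
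\]
Lemma~\ref{lem:mid} with $\phi_{ij}=|h_i-h'_j|$ and the triangle inequality give $\sum e^{\ell_{ij}/4}|f_{ij}|\lesssim\|f\|_1$. Hence
\begin{equation}\label{eq:Z}
\sum_qZ_q\lesssim\sum_{i,j}(1+\ell_{ij})|\zeta_{ij}|+Re^{-R/4}\|f\|_1 .
\end{equation}

Fix a \emph{level} $s$ different from all $h_i$ and $h'_j$. It divides the vertices into two classes, \emph{high} and \emph{low}. A pair is \emph{split} if its ends are in different classes; on such a pair $f$ flows from high to low. Let $F(i)$ be the sum of $|f_{ij}|$ over the split pairs in row $i$, and let $F_q=\sum_{\alpha_i\in I_q}F(i)$.

Suppose that $Q_{\alpha_i}$ gives mass $\gtrsim1$ to the class opposite to that of row $i$. Then
\begin{equation}\label{eq:exposed}
\sum_j|f_{ij}|\lesssim F(i)+\sum_j|\zeta_{ij}| .
\end{equation}
Indeed, say that $i$ is high. By \eqref{eq:v}, $F(i)\gtrsim(h_i-s)B(\alpha_i)$ and $\sum_jf_{ij}^+\le F(i)+(h_i-s)B(\alpha_i)$. The row sum condition gives $\sum_j|f_{ij}|\le2\sum_jf^+_{ij}+\sum_j|\zeta_{ij}|$, and \eqref{eq:exposed} follows.

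\emph{Step 1: a good cut near every block.} Let $N(\tau)$ be the net flow of $f+\zeta$ from high to low vertices along the pairs with both positions in $[\tau,\infty)$. Note that $N(\pm\infty)=0$. We claim that for every non-empty $I_q$ there is a $\tau\in I:=I_{q-1}\cup I_q\cup I_{q+1}$ with
\begin{equation}\label{eq:cut}
|N(\tau)|\lesssim\sum_{|q'-q|\le2}(F_{q'}+Z_{q'}).
\end{equation}
Say that a pair \emph{crosses} $\tau$ if exactly one of its positions is in $[\tau,\infty)$. Choose either class. The net flow out of its vertices in $[\tau,\infty)$ is zero. So $|N(\tau)|$ is at most the sum of $|f_{ij}+\zeta_{ij}|$ over the crossing pairs whose right end is in that class. The contributions of $\zeta$, of long pairs and of split pairs are bounded by the right side of \eqref{eq:cut}. It remains to choose $\tau$ and the class so as to bound the sum of $|f_{ij}|$ over the short crossing pairs with both ends in the class.

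Suppose first that $Q_t(\text{high})\ne\frac12$ for all $t\in I$. By continuity, one class has $Q_t$-mass below $\frac12$ throughout $I$. Take this class and any $\tau\in I_q$, and apply \eqref{eq:exposed} to its rows in $I$.

Otherwise take $\tau\in I$ with $Q_\tau(\text{high})=\frac12$. Let $\mathcal N$ be the set of vertices at $\ell$-distance less than $R$ from $\tau$. It contains the ends of all short crossing pairs. By Lemma~\ref{lem:win}(b), both classes have $Q_\tau$-mass at least $0.4$ in $\mathcal N$, and one class, say the low one, has $P_\tau$-mass at least $0.4$ in $\mathcal N$. Take the high class. For high $i,j$ we have $|h_i-h_j'|\le(h_i-s)+(h'_j-s)$. By \eqref{eq:rank}, the sum to be bounded is thus at most
\[
B(\tau)\sum_{i\in\mathcal N}\rho_i(\tau)(h_i-s)^++A(\tau)\sum_{j\in\mathcal N}\chi_j(\tau)(h'_j-s)^+
\lesssim\sum_{\substack{i,j\in\mathcal N\\ ij\text{ split}}}\rho_i(\tau)\chi_j(\tau)|h_i-h'_j| .
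\]
By \eqref{eq:rank} again, this is $\lesssim\sum_{|q'-q|\le2}F_{q'}$. This proves \eqref{eq:cut}.

\emph{Step 2: decay at each level.} We use the hole-filling iteration of \cite{Wid}. Fix a non-empty block $I_{q_0}$ and put $\Gamma(r)=\sum_{|q-q_0|\le r}F_q$. Take $\tau$ and $\tau'$ from Step~1 for $q=q_0-r-3$ and $q=q_0+r+3$, using $-\infty$ or $+\infty$ respectively if that block is empty. The difference $N(\tau)-N(\tau')$ is the net flow from high to low along the split pairs whose left end is in $[\tau,\tau')$. These include all short pairs counted in $\Gamma(r)$, and $f$ contributes $|f_{ij}|$ on each split pair. Hence
\[
\Gamma(r)\le C\big(\Gamma(r+5)-\Gamma(r)\big)+C\sum_{|q-q_0|\le r+5}Z_q .
\]
With $\theta=C/(C+1)<1$, this gives $\Gamma(r)\le\theta\,\Gamma(r+5)+\sum_{|q-q_0|\le r+5}Z_q$. Since $\Gamma$ is bounded, iteration yields $F_{q_0}\lesssim\sum_q\theta^{|q-q_0|/5}Z_q$. The right side does not depend on the level. So $F^*_q=\sup_sF_q$ satisfies
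\begin{equation}\label{eq:Fstar}
\sum_qF_q^*\lesssim\sum_qZ_q .
\end{equation}

\emph{Step 3: two levels control a window.} We claim that for $W_k\subseteq I_q$,
\begin{equation}\label{eq:window}
\sum_{i:\,\alpha_i\in W_k}\sum_j|f_{ij}|\lesssim F^*_{q-1}+F^*_q+F^*_{q+1}+Z_q .
\end{equation}
Let $s_0$ be a median of the potential under $\Pi_k$, and let $s_+$ and $s_-$ be levels just above and just below $s_0$.

Suppose that $W_k$ has column type, so that $\Pi_k\lesssim Q_{\alpha_i}$ for $\alpha_i\in W_k$. Then \eqref{eq:exposed} applies at level $s_+$ if $h_i>s_0$, and at level $s_-$ if $h_i<s_0$. If $h_i=s_0$, every pair with $f_{ij}\ne0$ is split at one of the two levels. This gives \eqref{eq:window}.

Suppose that $W_k$ has row type. If $h_i\ge s_0$ then $f_{ij}^-\le v_{ij}|h'_j-s_0|$ for all $j$, and if $h_i\le s_0$ the same bound holds for $f^+_{ij}$. In either case
\[
\sum_j|f_{ij}|\le2\sum_jv_{ij}|h'_j-s_0|+\sum_j|\zeta_{ij}| .
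\]
As $s_0$ is a median, $|h'_j-s_0|\le2\sum_z\Pi_k(z)|h_z-h'_j|$, where the sum is over those $z$ for which $zj$ is split at $s_+$ or $s_-$. Sum over $i$ and use the second part of \eqref{eq:type}. The rows $z$ lie in $I_{q-1}\cup I_q\cup I_{q+1}$, so \eqref{eq:window} follows.

\emph{Conclusion.} Sum \eqref{eq:window} over all windows and use \eqref{eq:Fstar} and \eqref{eq:Z}:
\[
\|f\|_1\le CR\sum_{i,j}(1+\ell_{ij})|\zeta_{ij}|+CR^2e^{-R/4}\|f\|_1 .
\]
Choose $R$ so that $CR^2e^{-R/4}\le\frac12$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:bip}}\label{subsec:final}
Take $h,h',\delta$ from Proposition~\ref{prop:pot}. Then $p-\tp=f+\zeta$, where
\[
f_{ij}=v_{ij}(h_i-h'_j),\qquad\zeta_{ij}=v_{ij}\delta_{ij}+(y_{ij}-\tp_{ij})\one_{i\ne j}.
\]
Since $\ell_{ij}\lesssim n$, Proposition~\ref{prop:pot} and \eqref{eq:choice} give $\sum(1+\ell_{ij})|\zeta_{ij}|\lesssim n$. The row and column sums of $p-\tp$ vanish, so $\|f\|_1\lesssim n$ by Proposition~\ref{prop:flow}. This proves \eqref{eq:edges}. Lemma~\ref{lem:trees} with $K=1$, summed over the $k^{k-2}$ trees, gives \eqref{eq:trees}.

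In the bipartite case, let the first part have $n_1$ vertices, and add $n_1-1$ to each of their degrees. The degree sums of the two parts now differ by $n_1(n_1-1)$. So every point of the new polytope equals $1$ inside the first part and $0$ inside the second. Thus the new sequence has the same $p-\tp$ as the bipartite problem, and \eqref{eq:edges} applies. The uniform bipartite graph is a constrained graph, so Lemma~\ref{lem:trees} gives Theorem~\ref{thm:bip}.\qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:almost}}

\begin{lemma}\label{lem:holder}
Let $D,\bar D$ be graphic, with $M\ge n$ and $\sum_i|d_i-\bar d_i|\le\Delta$, where $0<\Delta\le M$. Then
\[
\|\tp(D)-\tp(\bar D)\|_1\lesssim\sqrt{\Delta M\log(2n^2/M)} .
\]
\end{lemma}
\begin{proof}
By approximation it suffices to treat two matrices $y,\bar y$ of the form \eqref{eq:y}, with parameters $\lambda,\bar\lambda$ and with the diagonal set to zero. Their row sums, still written $d_i$ and $\bar d_i$, have totals at most $3M$ and differ by at most $2\Delta$ in $\ell^1$.

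Let $r_i$ be the rank of $\lambda_i$ in decreasing order. Row $i$ has at least $\max\{1,r_j-1\}$ entries that are at least $y_{ij}$, so $y_{ij}\le2d_i/r_j$. Likewise $y_{ij}\le2d_j/r_i$. Taking geometric means and arguing in the same way for $\bar y$, we get
\[
|y_{ij}-\bar y_{ij}|\le w_iw_j,\qquad w_i=\sqrt{2d_i/r_i}+\sqrt{2\bar d_i/\bar r_i}.
\]
Use $d_i\le n$ for the ranks up to $M/n$, and the Cauchy--Schwarz inequality for the others. This gives $w:=\sum_iw_i\lesssim\sqrt{M\log(2n^2/M)}$.

Give row $i$ the height $\lambda_i-\bar\lambda_i$ and column $j$ the height $\bar\lambda_j-\lambda_j$, and list the $2n$ vertices by height. The flow $y-\bar y$ runs downhill, so its total size across any cut of the list is at most $4\Delta$. With $O(1+w/\sqrt\Delta)$ cuts we can divide the list into groups, each of which is a single vertex or has total weight $\sum w_i\le\sqrt\Delta$. Pairs inside groups carry at most $2w\sqrt\Delta$ in total. The other pairs carry $O(\Delta+w\sqrt\Delta)$.
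\end{proof}

The uniform measure on $\GG^D_a$ is a mixture of the models $\cG_g(\bar D)$. Each $\bar D$ satisfies $\bar d_i\le2d_i$ and, by H\"older's inequality, $\sum_i|d_i-\bar d_i|\le n^{1-a}M^a\le M$. By \eqref{eq:edges} and Lemma~\ref{lem:holder}, the edge probability matrix of $\cG_g(\bar D)$ is within
\[
Cn+CM(n/M)^{(1-a)/2}\sqrt{\log(2n^2/M)}
\]
of $\tp(D)$. Apply Lemma~\ref{lem:trees} with $K=2$ and $x=\tp(D)$, and average over $\bar D$.\qed

\appendix
\section{Sharpness}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In the regular case $\tp_{ij}=d/(n-1)$. Keep in \eqref{eq:L} only the terms where $T$ is one fixed star, and drop the absolute values. This gives
\[
L_{\mathbf g}\ge\prod_{r=1}^{k-2}\Big(1-\frac r{n-1}\Big)-\prod_{r=1}^{k-2}\Big(1-\frac rd\Big)^+
\ge\Big(\frac1d-\frac1{n-1}\Big)\prod_{r=2}^{k-2}\Big(1-\frac r{n-1}\Big)\ge\frac{2^{-k}}d .
\]

There are five $3\times3$ zero-one matrices with row and column sums $(2,1,1)$. Their average has $p_{11}=\frac45$, $p_{12}=p_{21}=\frac35$ and $p_{22}=\frac15$. The odds satisfy $4\cdot\frac14\ne(\frac32)^2$, so the entropy is not stationary at $p$, and $p\ne\tp$.

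Now take the margins of a $3m\times3m$ matrix with $m$ such blocks on the diagonal, ones above them and zeros below them. Comparing the first $3r$ row sums with the first $3r$ column sums shows that the off-diagonal blocks are forced, also for fractional matrices. So both $p$ and $\tp$ consist of $m$ copies of the small example, and $\|p-\tp\|_1\ge cm$. Pass to a graphic sequence on $6m$ vertices as in Section~\ref{subsec:final}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:almost}]
Put $\theta_i=i-\frac n2-\frac14$ and $\theta_{ij}=\theta_i+\theta_j$. Let $X^0$ be the graph whose edges are the pairs with $\theta_{ij}>0$, and let $D$ be its degree sequence. The degrees are positive and $d_i\in\{i-1,i\}$. For $x\in\PP^{\bar D}$,
\[
\sum_{i<j}|\theta_{ij}|\,|x_{ij}-X^0_{ij}|=\sum_i\theta_i(d_i-\bar d_i).
\]
Hence $\tp(D)=X^0$. Let $q_{ij}$ be the probability that a uniform element of $\GG_a^D$ differs from $X^0$ at $ij$. Then $\sum_{i<j}|\theta_{ij}|q_{ij}\le n^{2+a}$ and $L_{\mathbf a}(a,2,D)=\frac2M\sum_{i<j}q_{ij}$.

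Let $w=\lfloor n^{(1+a)/2}/20\rfloor$ and $\varphi(t)=(\frac18-|t-\frac38|)^+$. In $X^0$, flip each pair with $|\theta_{ij}|<w$ independently with probability $\varphi(|i-j|/n)$. For large $n$, only vertices in $[n/5,4n/5]$ are affected. At such a vertex, two pairs with opposite values of $\theta_{ij}$ have flip probabilities within $2w/n$ of each other. So each expected degree changes by at most $2w^2/n\le n^a/200$. Since $a>\frac12$, Hoeffding's inequality shows that the new graph is in $\GG^D_a$ with probability at least $\frac12$. At least $cnw$ pairs have flip probability in $[\frac1{16},\frac18]$, so each outcome has probability at most $e^{-cnw}$. Thus $\log|\GG^D_a|\ge cnw$.

On the other hand, $\log|\GG_a^D|\le\sum_{i<j}H(q_{ij})$, and $H(q)\le qt+e^{-t}$ for all $t$. Take $t=K+|\theta_{ij}|/(Kw)$ with $K\ge1$. Since $n^{2+a}\asymp nw^2$, we obtain
\[
cnw\le K\sum_{i<j}q_{ij}+C\big(K^{-1}+Ke^{-K}\big)nw .
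\]
For a large constant $K$ this gives $\sum_{i<j}q_{ij}\gtrsim nw$. Hence $L_{\mathbf a}(a,2,D)\gtrsim n^{(a-1)/2}$.
\end{proof}

\end{document}
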